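\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}

\title{Concentration of Lipschitz Functions \\ from Pairwise Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove McDiarmid-type and Bernstein-type inequalities for Lipschitz functions of $\{0,1\}$ random variables under a single assumption on second moments: the covariance matrix is diagonally dominant after conditioning on any subset of the variables. The covariances may have either sign. This covers the stochastic covering property, all Hurwitz stable measures, and some measures whose conditional distributions admit no coupling at bounded expected distance. The proof rests on a general correlation inequality, which also shows that stochastic covering implies negative association.
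\end{abstract}

\section{Introduction}

We ask how much must be known about dependent random variables $X_1,\ldots,X_n\in\{0,1\}$ to conclude that all their Lipschitz functions\footnote{We say that $f:\{0,1\}^n\to\RR$ has {\em differences bounded by $c_1,\ldots,c_n$} if changing the $i$-th coordinate changes $f$ by at most $c_i$. It is {\em $1$-Lipschitz} if one can take every $c_i=1$.} are concentrated. Garbe and Vondr\'ak \cite{GV18} proved that negative regression is enough. That hypothesis concerns all monotone functions. It is used to couple the distributions obtained by fixing one variable to $0$ and to $1$.

We show that a condition on pairs of variables is enough, and that the dependence need not be negative. Suppose that, however some of the variables are fixed, switching one more from $0$ to $1$ moves the marginals of the others by at most $1$ in total. Then every $1$-Lipschitz function satisfies the tail bound $e^{-t^2/2n}$ of \cite{GV18}, and also a Bernstein bound in which $n$ is replaced by $\sum_i\Var[X_i]$.

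One consequence concerns the zeros of the generating polynomial. Pemantle and Peres \cite{PP14} proved concentration when there are no zeros with all coordinates in the upper half-plane. We obtain it for the right half-plane as well, where positive correlations can occur, and both cases follow from the same argument.

\subsection{Prior work}

Feder and Mihail \cite{FM92} discovered that pairwise negative correlation, when it survives conditioning, implies negative association for {\em homogeneous} measures (those under which $\sum_i X_i$ is constant). Their induction conditions on a variable that is nonnegatively correlated with the monotone function at hand. Homogeneity guarantees that such a variable exists. Its existence for other measures was studied by Pemantle \cite{Pem00} and by Kahn and Neiman \cite{KN10}.

Concentration of Lipschitz functions was proved in \cite{PP14} for strongly Rayleigh measures and for homogeneous measures with the stochastic covering property. Under stochastic covering, Hermon and Salez \cite{HS23} obtained a modified log-Sobolev inequality, and Adamczak and Polaczyk \cite{AP21} obtained the weighted bound $\exp(-t^2/8\sum_i c_i^2)$. The theorem of \cite{GV18} repairs an argument of Dubhashi and Ranjan \cite{DR98} by revealing the variables in an adaptive order. All of these results use couplings of conditional distributions. By other methods, concentration is known for homogeneous strongly log-concave measures \cite{CGM21}.

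Bounds on pairwise influences under conditioning have been central to the analysis of Markov chains since the work of Anari, Liu and Oveis Gharan \cite{ALO20}. Alimohammadi, Anari, Shiragur and Vuong \cite{AASV21} derived such bounds from zero-free regions. Kaufman, Kyng and Sold\`a \cite{KKS22} used them to prove Chernoff bounds for sums. For general Lipschitz functions, the Gaussian bounds we know of in this line of work need further hypotheses, such as bounded degrees or bounds on the marginals \cite{CLV21,AJKPV21}. From covariance bounds under all external fields, Eldan and Shamir \cite{ES22} obtained a variance bound of the form $n^{2-c}$. To our knowledge, Theorem~\ref{thm:main} is the first to reach the scale $\sqrt n$ from the absolute values of conditional covariances alone.

\paragraph{Organization.}
Section~\ref{sec:notions} defines our condition and compares it with others. Section~\ref{sec:main} proves the correlation inequality and the concentration bounds. Section~\ref{sec:discussion} gives applications and says what remains open. Appendix~\ref{app:coupling} shows that our condition does not imply the existence of good couplings.

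\section{Notions of dependence}
\label{sec:notions}

Let $X=(X_1,\ldots,X_n)$ be a random point of $\{0,1\}^n$, and let $N=\sum_i X_i$. A {\em pinning} is a conditioning on an event $X_K=a_K$ of positive probability, where $K\subseteq[n]$ may be empty. A variable is {\em live} if its variance is positive. For a live $X_i$ and a function $f$, we write
$$ \Delta_i f=\E[f(X)\mid X_i=1]-\E[f(X)\mid X_i=0]=\frac{\Cov[f,X_i]}{\Var[X_i]}. $$
The law of total covariance then takes the form
\begin{equation}
\label{eq:total}
\Cov[f,g]=\E\big[\Cov[f,g\mid X_i]\big]+\Cov[f,X_i]\,\Delta_i g .
\end{equation}

\paragraph{Bounded Total Influence.}
$X$ has {\em total influence at most $D$} if, under every pinning and for every $i$,
$$ \sum_{j\ne i}\big|\Cov[X_i,X_j]\big|\le D\,\Var[X_i]. $$
For a live $X_i$ this says that $\sum_{j\neq i}|\Delta_iX_j|\le D$. Versions of this condition are known as $\ell_\infty$-independence \cite{KKS22}.

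\paragraph{Diagonal Dominance.}
$X$ is {\em diagonally dominant} if it has total influence at most $1$. This is the hypothesis of our main theorem. It is preserved by pinning, by discarding variables, and by replacing any $X_i$ with $1-X_i$. The requirement on all pinnings is essential, since pairwise independence does not give exponential tails even for $N$.

\paragraph{Stochastic Covering.}
$X$ has this property if the following holds under every pinning and for every live $X_i$. The laws of the other variables given $X_i=0$ and given $X_i=1$ can be coupled so that the second vector is obtained from the first by changing at most one $1$ to a $0$. Such a coupling gives $\Delta_iX_j\le0$ for $j\ne i$ and $\sum_{j\ne i}|\Delta_iX_j|\le 1$. Hence stochastic covering implies diagonal dominance.

\paragraph{Negative Regression.}
This is the same requirement with any number of $1$'s allowed to change. It is incomparable with diagonal dominance. Two copies of one fair bit are diagonally dominant and positively correlated. The NAND example of \cite{GV18} satisfies negative regression and has total influence of order $n$.

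\paragraph{Conditional Negative Association.}
$X$ has this property if, under every pinning, $\Cov[g,h]\le 0$ for all non-decreasing $g,h$ that depend on disjoint sets of variables.

\paragraph{The Strong Rayleigh Property and Hurwitz Stability.}
Let $F(z)=\E[\prod_j z_j^{X_j}]$. Then $X$ is {\em strongly Rayleigh} \cite{BBL09} if $F(z)\neq0$ whenever all $\operatorname{Im} z_j>0$. It is {\em Hurwitz stable} if $F(z)\ne0$ whenever all $\operatorname{Re} z_j>0$. The first property implies stochastic covering \cite{PP14}. The second allows positive correlations, as $F=(1+z_1z_2)/2$ shows, but it still implies diagonal dominance (Lemma~\ref{lem:hurwitz}).

\section{Concentration under diagonal dominance}
\label{sec:main}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $X$ be diagonally dominant, and let $f:\{0,1\}^n\to\RR$ have differences bounded by $c_1,\ldots,c_n$. Put $\mu=\E[f(X)]$, $v=\sum_i c_i^2\,\Var[X_i]$ and $c=\max_i c_i$. Then $\Var[f(X)]\le 4v$, and for every $t>0$,
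\begin{align}
\Pr[f(X)\ge\mu+t]&\le\exp\Big(-\frac{t^2}{2\sum_i c_i^2}\Big),\label{eq:hoeffding}\\
\Pr[f(X)\ge\mu+t]&\le\exp\Big(-\min\Big\{\frac{t^2}{16v},\frac{t}{16c}\Big\}\Big).\label{eq:bernstein}
\end{align}
The same bounds hold for $\Pr[f(X)\le\mu-t]$.
\end{theorem}

Under stochastic covering, (\ref{eq:hoeffding}) improves the exponent of \cite[Theorem 2.3]{AP21} by a factor of $4$. For $1$-Lipschitz functions, (\ref{eq:bernstein}) depends on $\sum_i\Var[X_i]$, whereas the bounds of \cite{PP14} depend on the larger quantity $\E[N]$. The constants in (\ref{eq:hoeffding}) and in the variance bound are optimal up to a factor of $2$: take $f=N$ for $n/2$ independent fair bits, each written twice.

As in \cite{GV18}, we reveal the variables in an adaptive order. As in \cite{FM92}, the choice of the next variable depends on the function. What we add is a way to find a good variable that needs neither couplings nor homogeneity.

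\subsection{A correlation inequality}

The next theorem applies to arbitrary measures on the cube. It reduces a statement about all monotone functions to the same statement about single variables.

\begin{theorem}
\label{thm:correlation}
Suppose that $\Cov[X_i,N]\ge0$ for every $i$, under every pinning. Then $\Cov[h,N]\ge0$ for every non-decreasing $h:\{0,1\}^n\to\RR$.
\end{theorem}

\begin{proof}
We use induction on the number $m$ of live variables; the case $m=0$ is trivial. Let $m\ge1$ and suppose that $S=\Cov[h,N]<0$.

For a live $X_j$, put $b_j=\Cov[h,X_j]$ and $\gamma_j=\Delta_jN=\sum_\ell\Delta_jX_\ell$. By hypothesis, $\gamma_j\ge0$. Each live variable contributes at most $1$ to $\gamma_j$, and the others contribute $0$. Thus $\gamma_j\le m$, with equality only if every live variable equals $X_j$ almost surely.

Pinning $X_j$ preserves the hypothesis and reduces the number of live variables. By (\ref{eq:total}) and induction,
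$$ S=\E\big[\Cov[h,N\mid X_j]\big]+\gamma_jb_j\ \ge\ \gamma_jb_j . $$
Since $S<0$, it follows that $\gamma_j>0$ and
$$ b_j\le S/\gamma_j\le S/m . $$
But the $m$ numbers $b_j$ add up to $S$. So all these inequalities are equalities, and $\gamma_j=m$. Hence the live variables are all equal, and $X$ takes just two values $x\le y$. Then $h(x)\le h(y)$ and $N(x)\le N(y)$, so $S\ge0$, a contradiction.
\end{proof}

Diagonal dominance says precisely that the hypothesis of Theorem~\ref{thm:correlation} holds after any set of variables is complemented. This lets us control the covariances of a Lipschitz function in absolute value.

\begin{lemma}
\label{lem:level-one}
For $X$ and $f$ as in Theorem~\ref{thm:main},
$$ \sum_i\big|\Cov[f,X_i]\big|\le 2\sum_i c_i\,\Var[X_i]. $$
\end{lemma}

\begin{proof}
Complementing variables, and changing $f$ accordingly, affects neither the hypotheses nor the conclusion. So we may assume that $\Cov[f,X_i]\ge0$ for all $i$. Under every pinning, diagonal dominance gives
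$$ 0\le\Cov[X_i,N]\le2\,\Var[X_i]. $$
The function $h(x)=\sum_ic_ix_i-f(x)$ is non-decreasing. By Theorem~\ref{thm:correlation},
\[ \sum_i\Cov[f,X_i]=\Cov[f,N]\le\sum_ic_i\,\Cov[X_i,N]\le2\sum_ic_i\,\Var[X_i]. \qedhere \]
\end{proof}

\subsection{Choosing the next variable}

Averaging now produces a variable that has little effect on the conditional expectation of $f$. The numbers $\kappa_j$ below are needed only for (\ref{eq:bernstein}), where we must also limit the effect on the remaining variances.

\begin{lemma}
\label{lem:pick}
Let $X$ and $f$ be as in Theorem~\ref{thm:main}, with at least one live variable. For any $\lambda,\kappa_1,\ldots,\kappa_n\ge0$, there is a live $X_i$ such that
$$ \lambda|\Delta_if|+\sum_{j\ne i}\kappa_j|\Delta_iX_j|\le2\lambda c_i+\kappa_i . $$
In particular, some live $X_i$ satisfies $|\Delta_if|\le2c_i$.
\end{lemma}

\begin{proof}
Multiply the left side by $\Var[X_i]$ and sum over the live variables. By Lemma~\ref{lem:level-one} and diagonal dominance, the result is
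$$ \lambda\sum_i\big|\Cov[f,X_i]\big|+\sum_j\kappa_j\sum_{i\ne j}\big|\Cov[X_i,X_j]\big|\le\sum_j(2\lambda c_j+\kappa_j)\Var[X_j]. $$
So the claimed inequality cannot fail for every live variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the three estimates below is proved by induction on the number of live variables, and is trivial when there are none. Lower tails follow by replacing $f$ with $-f$.

First choose a live $X_i$ with $|\Delta_if|\le2c_i$. Conditioning does not increase the expected variance of any $X_j$. So (\ref{eq:total}) and induction give
$$ \Var[f]=\E\big[\Var[f\mid X_i]\big]+(\Delta_if)^2\,\Var[X_i]\le4\sum_{j\ne i}c_j^2\,\Var[X_j]+4c_i^2\,\Var[X_i]=4v. $$

For the same $i$, the random variable $\E[f\mid X_i]-\mu$ has mean zero and lies in an interval of length $2c_i$. By Hoeffding's lemma (see \cite{McD89}), $\E[e^{\lambda(\E[f\mid X_i]-\mu)}]\le e^{\lambda^2c_i^2/2}$. Applying induction to the two pinnings of $X_i$, we get
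$$ \E\big[e^{\lambda(f-\mu)}\big]\le\exp\Big(\frac{\lambda^2}{2}\sum_{j\ \mathrm{live}}c_j^2\Big). $$
Markov's inequality with $\lambda=t/\sum_jc_j^2$ gives (\ref{eq:hoeffding}).

For (\ref{eq:bernstein}), fix $0\le\lambda\le1/(8c)$ and put $\kappa_j=4\lambda^2c_j^2$. We claim that
\begin{equation}
\label{eq:mgf}
\E\big[e^{\lambda f}\big]\le\exp\Big(\lambda\mu+\sum_j\kappa_j\Var[X_j]\Big).
\end{equation}
Take the index $i$ that Lemma~\ref{lem:pick} provides for these parameters. For $a\in\{0,1\}$, let
$$ R_a=\lambda\,\E[f\mid X_i=a]+\sum_{j\ne i}\kappa_j\Var[X_j\mid X_i=a]. $$
By induction, $\E[e^{\lambda f}]\le\E[e^{R_{X_i}}]$. Also $\E[R_{X_i}]\le\lambda\mu+\sum_{j\ne i}\kappa_j\Var[X_j]$. The map $p\mapsto p(1-p)$ is $1$-Lipschitz on $[0,1]$, so the choice of $i$ gives
$$ z:=|R_1-R_0|\le2\lambda c_i+\kappa_i\le\tfrac52\lambda c_i\le\tfrac5{16}. $$
The centered variable $W=R_{X_i}-\E[R_{X_i}]$ satisfies $\E[|W|^k]\le z^k\,\Var[X_i]$ for $k\ge2$. Therefore
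$$ \E[e^W]\le1+(e^z-1-z)\Var[X_i]\le1+\tfrac35z^2\,\Var[X_i]\le e^{\kappa_i\Var[X_i]}, $$
where the last step uses $\frac35\cdot\frac{25}4\le4$. This proves (\ref{eq:mgf}). Markov's inequality now gives $\Pr[f\ge\mu+t]\le e^{4\lambda^2v-\lambda t}$, and $\lambda=\min\{t/(8v),1/(8c)\}$ yields (\ref{eq:bernstein}).
\end{proof}

\subsection{Total influence slightly above one}

The hypothesis of Theorem~\ref{thm:correlation} is necessary for its conclusion to hold under all pinnings, as $h=X_i$ shows. So the proof above stops exactly at total influence $1$. A perturbed version shows that the bound deteriorates gradually beyond that point.

\begin{theorem}
\label{thm:robust}
Let $X$ have total influence at most $1+\varepsilon$, where $0<\varepsilon\le1/2$. Then for every $1$-Lipschitz $f$ and every $t>0$,
$$ \Pr\big[f(X)\ge\E[f(X)]+t\big]\le\exp\Big(-\frac{t^2}{2n\,(21n)^{4\varepsilon}}\Big). $$
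\end{theorem}

\begin{proof}
Write $d_j=\Var[X_j]$ and $\eta=2\varepsilon(1+\varepsilon)$. For $\sigma\in\{\pm1\}^n$, let
$$ L_\sigma=\sum_j\sigma_jX_j,\qquad \Psi_\sigma=\Var[L_\sigma]+\eta\sum_jd_j. $$
Define $B_m=1$ for $m\le2$, and $B_m=B_{m-1}\big(1+\frac{2\varepsilon}{m-5/2}\big)$ for $m\ge3$. We claim that if at most $m$ variables are live, then
\begin{equation}
\label{eq:robust}
\Cov[f,L_\sigma]\le B_m\Psi_\sigma\qquad\text{for all }\sigma .
\end{equation}
With at most two live variables, $X$ is automatically diagonally dominant. After complementing variables so that $L_\sigma$ becomes $N$ up to a constant, the claim follows from Theorem~\ref{thm:correlation} with $h=N-f$.

Now let exactly $m\ge3$ variables be live, and put $B=B_{m-1}$. Let $A=\max_\sigma\Cov[f,L_\sigma]/\Psi_\sigma$. We may assume that $A>B$ and, after complementing variables, that the maximum is attained at $L_\sigma=N$. Write $\Psi$ for the corresponding $\Psi_\sigma$, and put
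$$ \Gamma=\Cov[f,N]-B\Psi=(A-B)\Psi. $$
For a live $X_j$, let $b_j=\Cov[f,X_j]$ and $\gamma_j=\Delta_jN\in[-\varepsilon,2+\varepsilon]$. Pinning $X_j$ lowers $\Cov[f,N]$ by $\gamma_jb_j$ in expectation, and lowers $\Psi$ by at least $(\gamma_j^2+\eta)d_j$ in expectation. By induction,
\begin{equation}
\label{eq:pin}
\gamma_jb_j\ge\Gamma+B(\gamma_j^2+\eta)d_j .
\end{equation}

We first show that $\gamma_j>0$. Comparing $N$ with $N-2X_j$ in the definition of $A$ gives $b_j\ge-2A(1-\gamma_j)d_j$. If $\gamma_j\le0$, this implies $\gamma_jb_j\le2A\varepsilon(1+\varepsilon)d_j=A\eta d_j$. But $\Psi>\eta d_j$, so the right side of (\ref{eq:pin}) exceeds $A\eta d_j$, a contradiction.

We may therefore divide (\ref{eq:pin}) by $\gamma_j$ and sum over the live variables. We have $\sum_j\gamma_jd_j=\Var[N]$ and $\sum_jb_j=\Gamma+B\Psi$. Using also $1-1/\gamma\le\gamma/4$ for $\gamma>0$, we obtain
$$ \Gamma\Big(\frac{m}{2+\varepsilon}-1\Big)\le\Gamma\Big(\sum_j\frac1{\gamma_j}-1\Big)\le B\eta\sum_jd_j\Big(1-\frac1{\gamma_j}\Big)\le\frac{B\eta}4\Var[N]\le\frac{B\eta}4\Psi . $$
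Since $\eta(2+\varepsilon)/4\le2\varepsilon$, this gives $A\le B_m$ and proves (\ref{eq:robust}).

We have $\sum_{m=3}^n\frac1{m-5/2}\le2+\ln n$, so $B_n\le(e^2n)^{2\varepsilon}$. Moreover,
$$ \Psi_\sigma\le(2+\varepsilon+\eta)\sum_jd_j\le2e^{2\varepsilon}\sum_jd_j. $$
Taking $\sigma_j$ to be the sign of $\Cov[f,X_j]$ in (\ref{eq:robust}), we get
$$ \sum_j\big|\Cov[f,X_j]\big|\le2(21n)^{2\varepsilon}\sum_jd_j . $$
So under any pinning that leaves a live variable, some live $X_i$ has $|\Delta_if|\le2(21n)^{2\varepsilon}$. We finish as in the proof of (\ref{eq:hoeffding}).
\end{proof}

\section{Discussion and conclusion}
\label{sec:discussion}

We give three applications. The first supplies a large class of diagonally dominant measures. The other two use the correlation inequality directly.

\paragraph{Hurwitz stable measures.}
The following lemma is the half-plane case of the influence bound of \cite{AASV21}. We include a version of their Schwarz lemma argument, because the exact constant matters here.

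\begin{lemma}
\label{lem:hurwitz}
Every Hurwitz stable $X$ is diagonally dominant.
\end{lemma}

\begin{proof}
Write $F=F_0+z_iF_1$, where $F_0$ and $F_1$ do not involve $z_i$. They are the limits of $F$ as $z_i\downarrow0$ and of $F/z_i$ as $z_i\uparrow\infty$. By Hurwitz's theorem, each of them is identically zero or has no zero in the product of right half-planes. So pinning preserves Hurwitz stability, and it suffices to treat the empty pinning.

Let $X_i$ be live and put $R=F_1/F_0$. Since $1+z_iR\neq0$ whenever $\operatorname{Re} z_i>0$, we have $\operatorname{Re} R\ge0$ on the product of right half-planes. Fix signs $\sigma_j$, and on the strip $|\operatorname{Im} w|<\pi/2$ let $r(w)$ be the value of $R$ at $z_j=e^{\sigma_jw}$. Then $r(0)>0$, so $\operatorname{Re} r>0$ by the open mapping theorem. Thus $\log r(w)-\log r(0)$ maps the strip into itself and fixes $0$. By the Schwarz lemma, its derivative at $0$ has modulus at most $1$. That derivative equals $\sum_{j\ne i}\sigma_j\Delta_iX_j$, and the signs were arbitrary.
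\end{proof}

\begin{corollary}
The bounds of Theorem~\ref{thm:main} hold for every Hurwitz stable measure on $\{0,1\}^n$.
\end{corollary}

One example is the set of vertices left uncovered by a random matching in a weighted graph \cite{HL72}. Another is the nonsymmetric determinantal process \cite{GBDK19}, in which a set $S$ has probability proportional to the principal minor $\det L_S$ of a real matrix with $L+L^T\succeq0$. Here $F$ is proportional to $\det(I+ZL)$ with $Z=\operatorname{diag}(z)$. This does not vanish when all $\operatorname{Re} z_j>0$, because $Z^{-1}+L$ then has positive definite Hermitian part. Both families contain measures with positive correlations, which no theorem about negative dependence covers.

\paragraph{Stochastic monotonicity.}
Reweight a measure by $\lambda^N$, with $\lambda>0$. The derivative of $\E[h]$ with respect to $\ln\lambda$ is $\Cov[h,N]$. So by Theorem~\ref{thm:correlation}, if the one-variable marginals are non-decreasing in $\lambda$ under every pinning, then the measure itself is stochastically increasing in $\lambda$. Reweighting preserves Hurwitz stability, so this applies to every Hurwitz stable measure.

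\paragraph{Negative association.}
Theorem~\ref{thm:correlation} also provides the variable needed in the induction of Feder and Mihail, with no assumption of homogeneity.

\begin{corollary}
Suppose that $X$ is diagonally dominant, and that $\Cov[X_i,X_j]\le0$ for all $i\ne j$ under every pinning. Then $X$ is conditionally negatively associated. In particular, stochastic covering implies conditional negative association.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:correlation}, in a diagonally dominant family that has a live variable, every non-decreasing function has nonnegative covariance with some live variable. The rest is the argument of \cite{FM92}, by induction on the number of live variables.

First let $X_i$ be live, and let $h$ be non-decreasing and not depend on $x_i$. We show that $\Delta_ih\le0$. Suppose that no variable is live given $X_i=1$. By negative correlation, any other variable that equals $1$ given $X_i=1$ also equals $1$ given $X_i=0$, and the claim follows. Otherwise, write $h_{ab}=\E[h\mid X_i=a,X_j=b]$ and $q_a=\Pr[X_j=1\mid X_i=a]$, where $X_j$ is live given $X_i=1$ and is chosen so that $h_{11}\ge h_{10}$. We have $q_1\le q_0$. By induction, $h_{1b}\le h_{0b}$ whenever $h_{0b}$ is defined. Hence
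$$ \E[h\mid X_i=1]=q_1h_{11}+(1-q_1)h_{10}\le q_0h_{11}+(1-q_0)h_{10}\le\E[h\mid X_i=0]. $$

Now let $g$ and $h$ be non-decreasing functions of $X_I$ and $X_J$, with $I\cap J=\emptyset$. We may assume that $X_I$ contains a live variable. Since $X_I$ is diagonally dominant, $\Cov[g,X_i]\ge0$ for some live $X_i$ with $i\in I$. Expand $\Cov[g,h]$ by (\ref{eq:total}). The first term is nonpositive by induction, and the second is nonpositive because $\Delta_ih\le0$.
\end{proof}

We have not determined whether total influence at most $D$ implies a bound $e^{-t^2/C_Dn}$ for every constant $D$. Theorem~\ref{thm:main} proves this for $D\le1$, while Theorem~\ref{thm:robust} loses a power of $n$ for any fixed $D>1$. We also do not know whether pairwise negative correlation under all pinnings is sufficient by itself. A positive answer would give a pairwise explanation of the whole theorem of \cite{GV18}.

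\appendix

\section{The failure of coupling}
\label{app:coupling}

One might expect diagonal dominance to be a signed form of stochastic covering, so that switching one variable changes $O(1)$ others under a suitable coupling. The following example shows that this is false.

\medskip
\noindent{\bf Example.}
We use $\pm1$ variables $Z_j=2X_j-1$. Let $T\geq1$, $n=256^T$ and $\theta_r=4^{-r}$, and define
$$ G(s)=\frac1{10}\sum_{r=1}^T\theta_r\sin(\theta_rs),\qquad S=Z_1+\cdots+Z_n . $$
Note that $|G|\le1/30$. Let $(Z_0,Z_1,\ldots,Z_n)$ have density $1+Z_0G(S)$ with respect to the uniform measure. We write $\E_u$ for expectation under the uniform measure.

\medskip

We first check diagonal dominance. Consider a pinning that leaves $m$ of the variables $Z_1,\ldots,Z_n$ unpinned; we may assume $m\ge1$. For $0\le k\le m$, let $g_k$ be the uniform average, over these $m$ variables, of $G(S)$ times a product of $k$ distinct ones among them. For $k=1,2$, the inequality $\cos\theta\le e^{-\theta^2/2}$ on $[-1,1]$ gives
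$$ m|g_k|\le\frac m{10}\sum_r\theta_r(\sin\theta_r)^k(\cos\theta_r)^{m-k}\le\frac{e^{1/16}}{10}\sum_rm\theta_r^2\,e^{-m\theta_r^2/2}\le\frac25 . $$
The last step holds because $xe^{-x/2}\le\min\{x,2.2/x\}$ and the numbers $m\theta_r^2$ form a geometric progression with ratio $1/16$, so the last sum is at most $3.2\cdot\frac{16}{15}$. There are two cases.
\begin{itemize}
\item If $Z_0$ is not pinned, the other unpinned variables are independent and uniform, and $\Cov[Z_0,Z_j]=g_1$. In each row of the covariance matrix, the off-diagonal entries have absolute sum at most $2/5$. Each unpinned variable has variance at least $1-1/900$.
\item If $Z_0$ is pinned to $z$, the conditional density is $(1+zG(S))/(1+zg_0)$. So $|\E[Z_j]|$ and $|\E[Z_jZ_\ell]|$ are at most $1/(2m)$ for distinct unpinned $j,\ell$. In each row, the off-diagonal entries have absolute sum at most $(m-1)\big(\frac1{2m}+\frac1{4m^2}\big)\le\frac34$. Each unpinned variable has variance at least $\frac34$.
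\end{itemize}

Next we construct a Lipschitz function on which $Z_0$ has a large effect. We use a complex Riesz product, as in \cite{SZ47}:
$$ \psi(s)=\operatorname{Im}\prod_{r=1}^T\Big(1+\frac{\mathrm{i}\cos(\theta_rs)}{\sqrt T}\Big),\qquad f=\frac14\int_0^S\psi(s)\,ds . $$
We have $|\psi|\le(1+1/T)^{T/2}\le\sqrt e$, and each variable changes $S$ by at most $2$. So $f$ is $1$-Lipschitz. Expanding the product gives $\psi(s)=\sum_\omega a_\omega\cos(\omega s)$, with at most $3^T$ terms and $|a_\omega|\le1$. Each frequency $\omega$ is a multiple of $4^{-T}$ in $(0,1/3)$. Base-$4$ expansions with digits in $\{0,\pm1\}$ are unique, so $a_{\theta_r}=T^{-1/2}$.

Since $G$ is odd, $\E_u[G(S)]=0$. Therefore
$$ \E[f\mid Z_0=1]-\E[f\mid Z_0=-1]=2\,\E_u[G(S)f]=\frac1{20}\sum_{r,\omega}\frac{\theta_ra_\omega}{\omega}\,\E_u[\sin(\theta_rS)\sin(\omega S)] . $$
The last expectation equals $\frac12\big(\cos^n(\theta_r-\omega)-\cos^n(\theta_r+\omega)\big)$. Up to an error of at most $e^{-16^T/2}$, this is $\frac12$ if $\omega=\theta_r$ and $0$ otherwise. The errors contribute at most $T\cdot12^T e^{-16^T/2}$ in total, so
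$$ \E[f\mid Z_0=1]-\E[f\mid Z_0=-1]=\frac{\sqrt T}{40}+o(1)=\Omega\big(\sqrt{\log n}\big). $$
Thus every coupling of the two conditional laws of $(Z_1,\ldots,Z_n)$ has expected Hamming distance $\Omega(\sqrt{\log n})$. A martingale that reveals $Z_0$ first has an increment of the same order, although Theorem~\ref{thm:main} applies to this measure.

\end{document}
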